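\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Locked Net of the Regular Tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider folding a convex polyhedron from a flat net whose faces
are rigid. A collision-free motion between the polyhedron and its net
is called a continuous blooming. Every convex polyhedron is known to
have some net that blooms, and every net can be made to bloom by
adding cuts. Whether every net of a convex polyhedron blooms as it
stands has remained open.

We show that the answer is no. The regular tetrahedron can be cut
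along a single polygonal path so that it unfolds to a simple polygon,
and yet no collision-free motion joins the folded and the flat state.
This holds even if all hinges may move at once and may reverse
direction. The net contains three spirals that hold one another shut.
\end{abstract}

\section{Introduction}

Suppose that a convex container is to be made from one piece of sheet
metal. A {\em net}, that is, a nonoverlapping planar unfolding of its
surface, tells us what shape to cut and where to bend it. It does not
tell us whether the bends can be carried out. This leads to a basic
question: {\em Can every net of a convex polyhedron be folded into
that polyhedron, with rigid faces and without self-intersection?}

Since motions are reversible, we may start with the polyhedron and try
to open it. Such an opening motion is a {\em continuous blooming}. As
is usual in the study of blooming, cuts may run through the interiors
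of faces, and the material bends only at edges of the polyhedron.

\subsection{Motivation and Related Work}

Biedl, Lubiw, and Sun~\cite{bls} showed that a net of a {\em
nonconvex} polyhedron may be impossible to fold with rigid faces. For
convex polyhedra, Connelly conjectured that the source unfolding
blooms; see Miller and Pak~\cite{mp}. The closest work to ours is that
of Demaine, Demaine, Hart, Iacono, Langerman, and
O'Rourke~\cite{bloom}. They proved that the source unfolding of a
convex polyhedron in $\R^3$ blooms, that every net whose faces are
joined in a path blooms, and that any net can be brought into the
latter form by further cuts. These papers leave open whether every net
of a convex polyhedron blooms. We know of no earlier counterexample.

Folding motions for individual nets have been sought by motion
planning~\cite{sa,hkl}. If the faces may flex, there is no
obstruction~\cite{ddmo}. A separate line of work asks whether an
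unfolding overlaps in its final position; see~\cite{gfa} and, for a
recent example,~\cite{overlap}.

Our starting point is an idea of Arkin, Fekete, and
Mitchell~\cite[Lemma~3.3 and Theorem~3.4]{afm}, from their study of
wire bending. They wedge one end of a planar chain into a corner of
the same chain. Under single-joint moves this makes a rigid frame for
as long as the corner stays sharp, and the frame in turn traps the
part of the chain that would have to move for the corner to open. We
use the same circular dependence. The last face of a spiral is wedged
into an acute corner of the tetrahedron, and one wall of that corner
belongs to another spiral.

Two further difficulties arise for nets. All hinges may move together,
and a net covers the surface only once, so no face is initially tucked
under another. We handle the second by interlacing several pieces so
finely that each obstructs the others almost as a whole face would.
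Our passage from a rigid limiting structure to a locked one follows a
principle of Connelly, Demaine, and Rote~\cite{cdr}. We also use the
correspondence between faces around a vertex and spherical chains, as
in Streinu and Whiteley~\cite{sw}.

\subsection{Summary of Results}

\begin{description}
\item[(1)] We prove that the regular tetrahedron has a net with no
continuous blooming. The cut is a simple polygonal path, and the net
is a simple polygon.

\item[(2)] The lock can be made arbitrarily tight. For each $\eta>0$
there is such a net in which, at every moment of every motion from the
folded state, at least six hinges are within $\eta$ of their folded
angle.
\end{description}

\section{Preliminaries}

Let $P$ be the surface of a regular tetrahedron with unit edges and
vertices $a,b,c,d$. Its dihedral angle is $\omega=\arccos(1/3)<\pi/2$.
We put $\Omega=2\pi-\omega$.

A {\em cut path} is a simple polygonal path on $P$ that contains all
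four vertices, ends at two of them, and meets the edges in finitely
many points. Its complement $N$ is an open disk. The edges of $P$
divide $N$ into {\em pieces}, which are joined along {\em hinges}.

A {\em placement} is a continuous map $N\to\R^3$ that agrees on each
piece with an isometry of $\R^3$. A {\em motion} is a continuous
family of injective placements that starts with the inclusion. It is a
{\em blooming} if it ends with all dihedral angles equal to $\pi$. We
do not require the angles to change monotonically. As $N$ is open,
contacts involving only the boundary of the net are allowed.

The following fact is essentially due to Akiyama~\cite{ak}. It allows
us to choose the cut with no concern for overlap.

\begin{lem}\label{le:net}
For every cut path, $N$ unfolds to the interior of a simple polygon.
\end{lem}

\begin{pf}
Rolling $P$ over the unit triangular lattice defines a map $\R^2\to P$
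that is an isometry on each lattice triangle. Away from the lattice
points it is a covering, and a loop around one vertex of $P$ acts as a
half-turn about a lift of that vertex. Since $N$ is simply connected
and contains no vertex, it lifts to the plane. The lift is injective,
and it is the unfolding.

An interior point of the cut has two copies on the boundary of the
unfolding. On one side of this point, the cut contains either one or
two other vertices of $P$. In the first case the copies differ by a
half-turn about a lift of that vertex. In the second they differ by a
product of half-turns about distinct points, which is a nonzero
translation. In both cases the copies are distinct.
\end{pf}

Two triangles in space {\em cross} if they are not coplanar and have a
point in common that is interior to both. Crossing of great-circle
arcs is defined in the same way. On a sphere we measure length in
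units of $\pi/3$. The tetrahedron, seen from a vertex, is then a
spherical triangle $\Delta$ with unit sides and angles $\omega$.

\begin{observation}\label{ob:cross}
Let two unit arcs leave the two ends of a unit arc, on the same side
of it, at angles $x,y>0$ to it. They cross if $x,y\le\omega$ and
$(x,y)\ne(\omega,\omega)$. They also cross if $x+y\le\pi/2$.
\end{observation}

\begin{pf}
Extend the arcs until they meet at a point $Q$. In the first case $Q$
is a point of a copy of $\Delta$ other than a vertex, so it is at
distance less than $1$ from every vertex. In the second case the angle
at $Q$ is obtuse, so the base is strictly the longest side.
\end{pf}

\section{Construction}

\begin{thm}\label{th:main}
For every $\eta>0$ there is a cut path on $P$ such that, at every
moment of every motion, at least six hinges have dihedral angle within
$\eta$ of $\omega$. In particular, the regular tetrahedron has a net
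with no continuous blooming.
\end{thm}

This section builds the net, and Section~\ref{sec:lock} proves that it
is locked. Around each of $a,b,c$ we wind two arms in opposite
directions, forming a ``claw.'' Roughly speaking, the arms are hooked
together unless the end of one of them slips under the face $abc$.
That end is then wedged against the face opposite the vertex of the
claw, and the other two claws hold this face in place.

\subsection{The Frame}

Use polar coordinates $(r,t)$ on $P$ about $a$, where $t\in\R/3\Z$ and
$t=0,1,2$ on the edges $ac,ab,ad$, respectively. Draw the spiral
\[
r=t/100,\qquad 1/2\le t\le 13/2 .
\]
From its point with $t=15/4$, go radially outward to $r=1/4$, and then
straight to the center of $abc$. This stem does not meet the spiral
again, since the last turn stops at $t\equiv1/2$. Rotating about the
altitude through $d$ gives copies at $b$ and $c$. The union is a tree
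embedded in $P$. It crosses the edges at $18$ points, which we call
{\em marks}; those near $a$ have $r=k/100$, for $k=1,\ldots,6$.

Let $F$ be a thin closed polygonal disk that has this tree in its
interior and contains no vertex of $P$. The edges divide $F$ into $19$
{\em patches}. To each patch we attach a {\em panel}, a rigid copy of
the whole face that contains it. Panels of adjacent patches are hinged
along a whole edge. We call this tree of panels the {\em frame}. Its
{\em root} is the panel of the central patch, and we hold the root
fixed at $abc$.

The {\em claw} at $a$ consists of the seven panels along the spiral at
$a$:
\[
\begin{array}{l|ccccccc}
\mbox{panel}&1&2&3&4\ \mbox{(root)}&5&6&7\\ \hline
\mbox{face copied}&abc&abd&acd&abc&abd&acd&abc
\end{array}
\]
Write the dihedral angle between panels $k$ and $k+1$ as
$\omega+\theta_k$, with $\theta_k\in[-\omega,\Omega]$. It is measured
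on the {\em inner} side, the one that initially faces the solid
tetrahedron. A {\em configuration} specifies these angles for all
three claws. Distances between angle vectors are taken in the maximum
norm.

Seen from $a$, the claw is a spherical chain $\gamma:[0,7]\to S^2$
with unit links $L_k=\gamma[k-1,k]$. When all $\theta_k$ vanish,
$\gamma$ runs around $\Delta$ with period $3$; let $V_k$ be the
position of $\gamma(k)$ in this state. Thus $V_3,V_4,V_5$ are the
directions of $c,b,d$. The reflection that exchanges $b$ and $c$
replaces $t$ by $7-t$ and $\theta_k$ by $\theta_{7-k}$. We call this
symmetry {\em reversal}.

\subsection{The Net}

Panels may pass through one another, because only the patches are
material. We now reshape the patches so that they detect most such
intersections.

Let $\delta>0$ be small. A {\em pad} is a disk on $P$ of radius
$\delta$ about a mark; we assume that all pads lie in $F$. A segment
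in a face is {\em deep} if its distance from the boundary of the face
is at least $2\delta$. Segments are parametrized by arc length.

\begin{lem}\label{le:interlace}
For every sufficiently small $\delta$, there is a piecewise linear
homeomorphism $h$ of $P$, fixing the edges and pads pointwise, with the
following property. Let $A,B$ be patches, and let $\sigma,\tau$ be deep
segments of length $\delta/4$ in the faces of $A,B$, respectively, at
distance at least $\delta$ from each other. Then $\sigma(u)\in h(A)$
and $\tau(u)\in h(B)$ for some $u$.
\end{lem}

\begin{pf}
Fix $\delta$, and let $\varepsilon$ be much smaller. In each face,
draw the circles centered at two chosen vertices whose radii are
multiples of $\varepsilon$. Keep the open cells that contain a point
at distance at least $2\delta$ from the boundary. They are topological
disks of diameter $O(\varepsilon)$, at distance more than $\delta$
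from the boundary. An open disk of radius $\varepsilon$ meets at most
nine of them. Color each cell, independently and uniformly, with one
of the at most seven patches in its face.

Fix $(A,B,\sigma,\tau)$. Call $u$ {\em successful} if all cells within
distance less than $\varepsilon$ of $\sigma(u)$ have color $A$, and all
those within distance less than $\varepsilon$ of $\tau(u)$ have color
$B$. This has probability at least $7^{-18}$. For a constant
$\kappa=\kappa(\delta)>0$, there are at least $\kappa/\varepsilon$
values of $u$ that involve pairwise disjoint sets of cells. All of them
fail with probability at most $(1-7^{-18})^{\kappa/\varepsilon}$.

The quadruples $(A,B,\sigma,\tau)$ form a compact set. We can select
$O(\varepsilon^{-8})$ of them so that every quadruple has the same
patches as a selected one, and endpoints within $\varepsilon/2$ of its
endpoints. For small $\varepsilon$, the union bound gives a coloring
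in which each selected quadruple has a successful $u$. A segment meets
the circles in only finitely many points. So, after a slight change of
$u$, {\em every} quadruple has $\sigma(u)$ in an open cell of color $A$
and $\tau(u)$ in an open cell of color $B$. By compactness, this
remains true when each cell is replaced by a sufficiently large closed
polygonal disk inside it. These colored disks are pairwise disjoint.

For each colored disk, choose a small polygonal disk inside the patch
of that color. Make the small disks disjoint and more than $\delta$
from the edges. Two equally numerous families of disjoint polygonal
disks in the interior of a triangle can be matched, in any prescribed
way, by a piecewise linear homeomorphism that fixes the boundary. Apply
this in each face to the triangle of points at distance at least
$\delta$ from the boundary, taking the small disks to the colored ones.
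Extend by the identity to obtain $h$.
\end{pf}

The complement of $h(F)$ is an open disk containing $a,b,c,d$. Choose
a cut path in it, and let $N_\delta$ be the complement of that path. By
Lemma~\ref{le:net}, $N_\delta$ unfolds to a simple polygon.

A configuration places each $h(A)$ as a subset of the panel of $A$. We
call the configuration {\em $\delta$-feasible} if the resulting map of
$h(F)$ is injective. In that case all $\theta_k$ lie in
$(-\omega,\Omega)$, since otherwise the two halves of a pad coincide.
Each $h(A)$ moves with a single piece of $N_\delta$. Hence a motion of
$N_\delta$ gives a path of $\delta$-feasible configurations starting at
$0$.

\begin{lem}\label{le:limit}
Let $\delta_n\to0$, and suppose that $\delta_n$-feasible
configurations $\Theta_n$ converge to $\Theta$.
\begin{description}
\item[(a)] In $\Theta$, no two panels that copy different faces cross.
\item[(b)] Suppose that the chain $\gamma_n$ of one claw in $\Theta_n$
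satisfies $\gamma_n(s_n)=\gamma_n(t_n)$, where $(s_n,t_n)\to(s,t)$ and
$s,t\in(0,7)$. Then $t-s\in3\Z$, or both $s$ and $t$ are integers.
\end{description}
\end{lem}

\begin{pf}
(a) If two such panels cross in $\Theta$, then for large $n$ they share
a segment whose length, and whose distance from both boundaries, are
bounded below. A subsegment of length $\delta_n/4$ corresponds to deep
segments in two different faces, more than $\delta_n$ apart. By
Lemma~\ref{le:interlace}, two distinct points of $h(F)$ collide.

(b) Suppose that $t-s\notin3\Z$ and, say, $t\notin\Z$. The rays from
the vertex of the claw with parameters $s_n$ and $t_n$ coincide in
space. On $P$ they are separated by an angle that is bounded below.
Consider their subsegments with $0.6\le r\le0.6+\delta_n/4$. The one
for $t_n$ is deep for large $n$. If the other is also deep,
Lemma~\ref{le:interlace} gives a collision.

Otherwise, for large $n$, we have $s\in\{1,\ldots,6\}$, and the ray for
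$s_n$ makes an angle less than $4\delta_n$ with hinge $s$. The mark of
this hinge is at radius $r_0=s/100\le0.06$. So the part of this ray
with $r_0\le r\le r_0+\delta_n/4$ lies in the pad of that mark, and all
of it is material. The corresponding part of the ray for $t_n$ is
deep. It contains a point of its own reshaped patch, by
Lemma~\ref{le:interlace} applied with any distant second segment.
Again there is a collision.
\end{pf}

\section{Locking Results}\label{sec:lock}

\subsection{Closed Claws}

Consider one claw, with angles $\theta=(\theta_1,\ldots,\theta_6)$. It
is {\em uncrossed} if no two of its links that copy different faces
cross. For $k\in\{1,2,3\}$, it is {\em closed at $k$} if
$\theta_{k+1}=\theta_{k+2}=0$. The links $L_{k+1},L_{k+2},L_{k+3}$,
which include the root, are then the sides of $\Delta$, and both $L_k$
and $L_{k+4}$ have an end at $V_k$. If $\theta_k$ or $\theta_{k+3}$
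lies in $(-\omega,0)$, one of these two links crosses $L_{k+2}$, by
Observation~\ref{ob:cross}. Thus
\begin{equation}\label{eq:flag}
\theta\mbox{ uncrossed and closed at }k\quad\Longrightarrow\quad
\theta_k,\theta_{k+3}\in\{-\omega\}\cup[0,\Omega].
\end{equation}

Let $Z_k$ be the set of uncrossed $\theta$ that are closed at $k$ and
satisfy
\[
\theta_k\ge0,\qquad\theta_{k+3}\ge0,\qquad
\theta_k+\theta_{k+3}\le\Omega .
\]
The last inequality says that $L_k$ and $L_{k+4}$ have not swung past
each other. The set $Z=Z_1\cup Z_2\cup Z_3$ is compact and contains
$0$. We will show that no claw can get far from $Z$.

To follow the order of these links when $\theta_{k+1},\theta_{k+2}$
are merely small, draw the circle of radius $1/2$ about $V_k$. Each of
$L_k,L_{k+1},L_{k+3},L_{k+4}$ meets it once. Let $\psi_i$ be the
angular coordinate of the point on $L_i$. We choose these as
continuous real functions of $\theta$ that, for a claw closed at $k$,
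have the values
\begin{equation}\label{eq:psi}
\psi_{k+3}=0,\qquad\psi_k=\theta_k,\qquad
\psi_{k+4}=\Omega-\theta_{k+3},\qquad\psi_{k+1}=\Omega .
\end{equation}
So $(0,\Omega)$ is the part of the circle outside $\Delta$. The
coordinates depend on $k$, which will be clear from the context.
Adjacent links meet on the circle only when they coincide, so
\begin{equation}\label{eq:adj}
\psi_{k+1}-2\pi\le\psi_k\le\psi_{k+1},\qquad
\psi_{k+3}\le\psi_{k+4}\le\psi_{k+3}+2\pi .
\end{equation}

Put $f_k=\sin(\psi_{k+4}-\psi_k)$. Let $T_k$ be the compact set of
$\theta\in Z$ that are closed at $k$ and have
$\theta_k+\theta_{k+3}\equiv\Omega\pmod{2\pi}$. On $T_k$ the links
$L_k$ and $L_{k+4}$ coincide. Within $Z$, they can come together from
one side only:

\begin{lem}\label{le:order}
For all sufficiently small $\rho>0$ and each $k$, we have $f_k>0$ at
every point of $Z\setminus T_k$ within distance $\rho$ of $T_k$.
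\end{lem}

\begin{pf}
Let $\theta\in Z_i\setminus T_k$ be near $T_k$. By reversal we may
assume that $i\ge k$.

If $i=k$, then $\theta_k+\theta_{k+3}$ is slightly less than $\Omega$,
and (\ref{eq:psi}) gives $f_k>0$.

If $i=k+1$, then $\theta_{k+2}=\theta_{k+3}=0$, the angle
$\theta_{k+1}\ge0$ is small, and $\theta_k$ is near $\Omega$ or
$-\omega$. Suppose that $\theta_{k+1}=0$. By (\ref{eq:flag}), and since
$\theta\notin T_k$, the angle $\theta_k$ is slightly less than
$\Omega$; so $f_k>0$. Suppose instead that $\theta_{k+1}>0$. Then
$L_{k+1}$ is raised outward from the side $L_{k+4}$ of $\Delta$, and
$\psi_{k+1}<\psi_{k+4}$. If $\theta_k$ is near $\Omega$, then $f_k>0$
by (\ref{eq:adj}). If $\theta_k=-\omega$, then
$\psi_k=\psi_{k+1}-2\pi$, and again $f_k>0$. Finally, $\theta_k$ cannot
be slightly greater than $-\omega$: Observation~\ref{ob:cross}, with
base $L_{k+1}$, would make $L_k$ cross $L_{k+4}$.

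If $i=k+2$, then $k=1$, $\theta_4=\theta_5=0$, and both $\theta_2$ and
$\theta_3\ge0$ are small. If $\theta_3>0$, then $L_2$ and $L_6$ leave
the ends of $L_3$ on its inner side, at angles $\omega+\theta_2$ and
$\theta_3$. They cross, by Observation~\ref{ob:cross}. So $\theta_3=0$,
and (\ref{eq:flag}) gives $\theta_2\ge0$. Hence $\theta\in Z_2$, which
is the previous case.
\end{pf}

Fix such a $\rho$, smaller than the distance from $0$ to each $T_k$. We
take it so small that, within distance $\rho$ of $T_k$, the function
$f_k$ vanishes only if $L_k$ and $L_{k+4}$ meet within $0.1$ of their
midpoints. Call a configuration {\em orderly} if, for each claw and
each $k$, we have $f_k>0$ whenever the claw is at distance at most
$\rho$ from $T_k$. A {\em limit configuration} is a limit of orderly
$\delta_n$-feasible configurations with $\delta_n\to0$.

\subsection{One Claw}

A claw by itself can leave $Z$. To do so, it must either tilt a
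neighbor of the root inward or push through the opposite face.

\begin{lem}\label{le:one}
Each $z\in Z$ has a neighborhood $U$ and a number $\mu>0$ with the
following property. If the claw at $a$ in a limit configuration has
angles $\theta\in U$, then at least one of the following holds.
\begin{description}
\item[(A)] For some $k$, both $z$ and $\theta$ lie in $Z_k$.
\item[(B)] For $i=3$ or $i=4$, we have $\theta_i<0=z_i$.
\item[(C)] Every triangle $W$ obtained by rotating $bcd$ about $bc$
through an angle of at most $\mu$ is crossed by a panel of the claw.
\end{description}
\end{lem}

\begin{pf}
We shrink the open set $U$ and the number $\mu$ finitely many times. In
particular, any strict inequality that we use at $z$ may be assumed to
hold throughout $U$. Let $\gamma$ be the chain of $\theta$, and let
$\gamma_n$ be the chains of the approximating configurations. By
Lemma~\ref{le:limit}(a), $\theta$ is uncrossed.

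\begin{claim}\label{cl:hook}
Up to reversal, there is a $k$ with $z\in Z_k$ for which one of the
following holds.
\begin{description}
\item[(i)] $\gamma(s)=\gamma(s+3)$ for some $s$ with $|s-k|\le0.6$.
\item[(ii)] $k=3$, $z_6=0$, and $\gamma(7)$ lies weakly on the inner
side of the great circles of both $L_4$ and $L_5$.
\end{description}
\end{claim}

\begin{pf}
Suppose that, for some $k$ with $z\in Z_k$ and for infinitely many $n$,
the arcs $\gamma_n[k-0.6,k+0.6]$ and $\gamma_n[k+2.4,k+3.6]$ meet.
Then Lemma~\ref{le:limit}(b) gives (i). So assume that they are
disjoint for all such $k$ and all large $n$. Below, the coordinates
$\psi_i$ are those of $\gamma_n$.

Let $z\in Z_k$. We have $\psi_k<\psi_{k+4}$. This follows from
(\ref{eq:psi}) if $z_k+z_{k+3}<\Omega$, and from orderliness if
$z_k+z_{k+3}=\Omega$. The order
$\psi_{k+3}\le\psi_k<\psi_{k+4}\le\psi_{k+1}$ would force our two arcs
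to meet in the disk about $V_k$. Therefore
\begin{equation}\label{eq:alt}
\psi_{k+4}>\psi_{k+1}\qquad\mbox{or}\qquad\psi_k<\psi_{k+3}.
\end{equation}
Using reversal and a subsequence, assume the first inequality. By
(\ref{eq:psi}) it implies that $z_{k+3}=0$. So $L_{k+1}$ and $L_{k+4}$
are near the same side of $\Delta$, and near their midpoints $L_{k+4}$
passes on the inner side of $L_{k+1}$.

If $k<3$, we show that the same situation occurs at $j=k+1$. We know
that $z_j=z_{j+1}=z_{j+2}=0$, and that $\psi_{j+3}<\psi_j$ on the circle
about $V_j$. If $z_{j+3}=-\omega$, then $z\in T_j$, and (\ref{eq:adj})
gives $\psi_{j+4}-2\pi\le\psi_{j+3}<\psi_j$. All three numbers are
near $0$, so $f_j<0$, contrary to orderliness. By (\ref{eq:flag}),
then, $z_{j+3}\ge0$ and $z\in Z_j$. Now (\ref{eq:alt}) holds at $j$,
and its second inequality is false. So the first one holds.

By induction we reach $k=3$, with $z_6=0$ and with the middle of $L_7$
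on the inner side of $L_4$. That middle part is also on the inner side
of the great circle of $L_5$. Suppose that (ii) fails. Then, for large
$n$, the second half of $L_7$ leaves the region on the inner side of
both circles, at a parameter $t_n$ bounded away from $7$. Since $L_7$
is near $L_4$, the exit point is $\gamma_n(s_n)$ with
$3.4\le s_n\le4.1$, and $t_n\ge6.4$. Lemma~\ref{le:limit}(b) now gives
$\gamma(s)=\gamma(s+3)$ for some $s\in[3.4,4)$.

It remains to put this in the stated form. If $s\le3.6$, we have (i).
Otherwise $L_7$ is obtained from $L_4$ by a small rotation about
$\gamma(s)$. We record this as a further form of (i), and from now on
read (i) as including it:
\begin{description}
\item[(i$'$)] $k=3$, $z_6=0$, and $\gamma(s)=\gamma(s+3)$ for some
$s\in(3.6,4)$.
\end{description}
Thus one of (i), (i$'$), (ii) holds, which is the form of the claim
used below.
\end{pf}

Fix $k$ as in the claim. If $\theta$ is closed at $k$, then (A) holds.
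Indeed, $\theta_k,\theta_{k+3}\ge0$ by (\ref{eq:flag}) and nearness to
$z$. Their sum is at most $\Omega$, either by nearness to $z$ or, if
$z\in T_k$, because $f_k(\theta)\ge0$.

To establish (C), we use the following criterion. Let $q$ be an
interior point of the edge opposite $a$ in some panel. Suppose that
$q$ is strictly on the inner side of the root plane, and that the plane
of $W$ strictly separates $q$ from $a$. If $q$ is close enough to a
given interior point of $bc$, then the segment $aq$ passes through the
interior of $W$, and the panel crosses $W$. We say that such a point
$q$ {\em protrudes}.

Up to reversal, there are four cases. The first three cover (i) and
(i$'$).

\medskip\noindent{\bf Case 1: $s=k$.}
The links $L_{k+1},L_{k+2},L_{k+3}$ form a triangle with unit sides
near $\Delta$. So $\theta$ is closed at $k$.

\medskip\noindent{\bf Case 2: $1<s<2$.}
Here $k\in\{1,2\}$, so $z_3=0$. Going through the common point of $L_2$
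and $L_5$, we see that the distance from $\gamma(2)$ to $\gamma(4)$ is
at most $(2-s)+(s-1)=1$. Hence $\theta_3\le0$. If $\theta_3<0$, we have
(B). If $\theta_3=0$, then equality holds, and the common point is
interior to the side of $\Delta$ from $\gamma(2)$ to $\gamma(4)$. Both
$L_2$ and $L_5$ must then be this side. So
$\theta_2=\theta_3=\theta_4=0$, and $\theta$ is closed at $k$.

\medskip\noindent{\bf Case 3: $3<s<4$.}
Here $k=3$. Let $m$ be the point of $bc$ in direction $\gamma(s)$.
Panel~7 is the root rotated about the line $am$, through some angle
$\varphi\in[0,\pi]$. If $\varphi=0$, then $\gamma(6)=\gamma(3)$ and
Case~1 applies. Assume that $\varphi>0$.

Let $w$ be the inner unit normal of the root, and let $\nu$ be the unit
normal of $W$ pointing away from $a$. Then $\nu\cdot w$ is close to
$\cos\omega=1/3$. Suppose that the rotation takes $p\in bc$ to a point
$q$ strictly on the inner side of the root plane. If $p_0$ is the
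projection of $p$ onto the line $am$, then
\begin{equation}\label{eq:rot}
\nu\cdot(q-p)=(1-\cos\varphi)\,\nu\cdot(p_0-p)
+\sin\varphi\,|p_0-p|\,\nu\cdot w .
\end{equation}
If $z_6=0$, then $\varphi$ is small and (\ref{eq:rot}) is positive.
Taking $p$ close to $m$, on the side that moves inward, gives a
protruding point. So (C) holds.

If $z_6\ne0$, then in $z$ the links $L_4$ and $L_7$ leave $V_3$ in
different directions. So $s$ is near $3$, and $m$ is near $c$. There
are three possible positions for $\gamma(6)$.

First, it may be strictly on the inner side of the root. Take $p$
between $m$ and $c$, close to $m$. The angle $amp$ is obtuse, so $p_0$
lies beyond $m$ as seen from $a$. Hence
$\nu\cdot(p_0-p)=\nu\cdot(p_0-m)>0$. By (\ref{eq:rot}), $q$ protrudes.

Second, it may be strictly on the outer side. It lies on the small
circle about $\gamma(s)$ through $V_3$, so its displacement from $V_3$
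has a positive component along $L_4$. The link $L_6$ leaves $\gamma(6)$
toward the inner side, at an angle near $\omega<\pi/2$ to the direction
of $L_4$. It therefore crosses $L_4$, which is impossible.

Third, it may lie on the great circle of the root. Then $\varphi=\pi$,
and $\gamma(6)$ is interior to $L_4$. The corresponding vertex of
panel~6 is in the root plane at distance $1$ from $a$, and so lies
strictly beyond $bc$. Take $q$ near this vertex, on the edge of panel~6
opposite $a$. The segment $aq$ meets the plane of $W$ near an interior
point of $bc$, strictly on the inner side of the root. So panel~6
crosses $W$.

\medskip\noindent{\bf Case 4: (ii) holds.}
This is the case of a wedged end. We have $z_4=z_5=z_6=0$. Put
$x=(\theta_4,\theta_5,\theta_6)$. We may assume that $x\ne0$ and
$\theta_4\ge0$, since otherwise (A) or (B) holds.

Use barycentric coordinates with respect to $(a,b,c,d)$. Opening a
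hinge moves a vertex, to first order, along the normal of the plane
through that vertex and the hinge. So the vertices $c',b'$ of panel~7
in directions $\gamma(6),\gamma(7)$ satisfy
\begin{align*}
c'&=c+\lambda\bigl[\theta_4(-1,-1,-1,3)+\theta_5(1,-3,1,1)\bigr]
+O(|x|^2),\\
b'&=b+\lambda\bigl[\theta_5(-1,-1,3,-1)+\theta_6(1,1,1,-3)\bigr]
+O(|x|^2),
\end{align*}
for an absolute constant $\lambda>0$. Panel~5 contains $b$ and is
tilted by $O(|x|)$. Thus (ii) says that the $d$-coordinate and the
$c$-coordinate of $b'$ are nonnegative, up to $O(|x|^2)$. With this
error,
\begin{equation}\label{eq:cone}
\theta_4\ge0,\qquad-\theta_5-3\theta_6\ge0,\qquad
3\theta_5+\theta_6\ge0 .
\end{equation}
On the cone defined by (\ref{eq:cone}) we have $\theta_5\ge0$ and
$\theta_6\le0$. Moreover, $\theta_4=\theta_5=0$ only at its apex.

Let $q=(c'+2b')/3$. Up to $O(|x|^2)$, its $a$-coordinate and its
$d$-coordinate are
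\[
\frac{\lambda}{3}\,(-\theta_4-\theta_5+2\theta_6)
\qquad\mbox{and}\qquad
\frac{\lambda}{3}\,\bigl[(3\theta_4+\theta_5)
+2(-\theta_5-3\theta_6)\bigr].
\]
On the unit vectors of the cone, the first is negative and the second
is positive. By compactness, for small $x$ the point $q$ lies beyond
the plane $bcd$, and on the inner side of the root, by distances at
least a constant times $|x|$. Since $q$ is within $O(|x|)$ of
$(c+2b)/3$, replacing $bcd$ by $W$ changes the first distance by only
$O(\mu|x|)$. For small $\mu$, then, $q$ protrudes and (C) holds.
\end{pf}

\subsection{Three Claws}

\begin{lem}\label{le:three}
There is an $\eta_0>0$ such that every limit configuration within
distance $\eta_0$ of $Z^3=Z\times Z\times Z$ lies in $Z^3$.
\end{lem}

\begin{pf}
By compactness, it is enough to consider a limit configuration
$\Theta$ sufficiently near a fixed $z\in Z^3$. Lemma~\ref{le:one}
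applies to each of its claws.

A {\em wall} is a panel hinged to the root whose hinge has angle
exactly $\omega$ in $z$. It is {\em low} if this angle is at most
$\omega$ in $\Theta$. Every claw contains a wall, on one of the two
root edges at its vertex. A claw satisfying (A) or (B) contains a low
wall. If there is a wall on the root edge opposite the vertex of a
claw, then that claw cannot satisfy (C), by Lemma~\ref{le:limit}(a).

No single edge contains all of $a,b,c$, so at least two root edges
carry walls. Say these are $ab$ and $ac$. The claws at $c$ and $b$ then
satisfy (A) or (B), and each contains a low wall. If these two low
walls are on the same edge, that edge is $bc$. In that event the claw
at $a$ also contains a low wall, on another edge. Either way, {\em two
different root edges carry low walls}.

Now suppose that some claw satisfies (B). It has a wall with angle less
than $\omega$, and there is a low wall on a different edge. Seen from
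the common vertex of the two edges, these walls cross, by
Observation~\ref{ob:cross}. This contradicts Lemma~\ref{le:limit}(a).

Hence the claws at $b$ and $c$ satisfy (A). Being closed, the claw at
$b$ has a copy of $bcd$ exactly in its original position. By
Lemma~\ref{le:limit}(a), the claw at $a$ cannot satisfy (C). So it too
satisfies (A), and $\Theta\in Z^3$.
\end{pf}

\noindent{\bf Proof of Theorem~\ref{th:main}:}
We may assume that $\eta<\min\{\eta_0,\pi-\omega\}$. By
Lemma~\ref{le:order} and compactness, we may also assume that $f_k>0$
at all points that are within $\eta$ of $Z$ and at distance exactly
$\rho$ from $T_k$.

For all small $\delta$, no $\delta$-feasible configuration has a claw
within $\rho$ of $T_k$ with $f_k=0$. Otherwise a convergent sequence of
such configurations would have $L_k$ and $L_{k+4}$ meeting within $0.1$
of their midpoints, contrary to Lemma~\ref{le:limit}(b).

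Suppose that, for arbitrarily small $\delta$, some motion of $N_\delta$
reaches distance $\eta$ from $Z^3$. Let $\Theta_\delta$ be the first
configuration at this distance. We check that it is orderly. If one of
its claws is within $\rho$ of $T_k$, go back to the last time at which
that distance was exactly $\rho$. Such a time exists, since the motion
starts farther away. Then $f_k$ was positive, and it has not vanished
since.

A subsequence of the $\Theta_\delta$ therefore converges to a limit
configuration at distance exactly $\eta$ from $Z^3$. This contradicts
Lemma~\ref{le:three}.

So, for small $\delta$, every motion of $N_\delta$ stays within $\eta$
of $Z^3$. At every moment, each claw has two hinges whose dihedral
angles are within $\eta$ of $\omega$. As $\eta<\pi-\omega$, the flat
state is never reached.
\hfill$\Box$

\section{Conclusion}

A net of a convex polyhedron can be locked, even when the polyhedron
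is the regular tetrahedron. Several questions remain.

\begin{description}
\item[(1)] Can a net of a convex polyhedron be locked if all cuts
follow edges? Our cut runs through the faces, and turning it into edges
of a nearby polyhedron would create new hinges.

\item[(2)] How few segments can the cut of a locked net have? We obtain
$\delta$ by compactness and give no explicit bound.

\item[(3)] We require interior points of the net to stay distinct. Is
some net of a convex polyhedron still locked if coplanar pieces may
overlap and slide along one another?

\item[(4)] How hard is it to decide whether a given net blooms? In
\cite{afm}, a rigid frame yields NP-hardness once it is made to hold a
key that encodes an instance of {\sc Partition}. Our claws may be able
to hold such a key.
\end{description}

\end{document}
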